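\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cZ}{\mathcal{Z}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lema}[teo]{Lemma}

\title{Which nilpotent groups act on the plane?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the finitely generated nilpotent groups that act faithfully on the plane by orientation preserving homeomorphisms, and those that do so preserving area. We also determine when a central element of a torsion-free one can act as a translation. This happens exactly when it already happens for an action by polynomial shears. For instance, the Heisenberg group over the integers of a number field has such an action if and only if the field has a real embedding. No regularity or bound on the displacement is assumed. The obstruction comes from an undistortion theorem for arbitrary groups of homeomorphisms of the open annulus that preserve a Radon measure, which may be infinite and singular.
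\end{abstract}

\section{Introduction}

A countable group acts faithfully on the line by orientation preserving homeomorphisms if and only if it is left-orderable. There is no such criterion for the plane. Finite subgroups must be cyclic, and F. Le Roux remarked in \cite{lr} that he knew of no other obstruction.

Much more is known under additional hypotheses, and the usual tool is distortion. L. Polterovich \cite{po} and J. Franks and M. Handel \cite{fh2} proved undistortion theorems for area preserving diffeomorphisms of closed surfaces, with applications to Zimmer's conjecture. Franks and Handel \cite{fh1} showed that finitely generated nilpotent groups of such diffeomorphisms are virtually metabelian. \'S. Gal and J. K\k{e}dra \cite{gk} obtained undistortion results for homeomorphisms of compact spaces, such as the closed annulus. On the plane, D. Calegari \cite{ca} proved that $C^1$ actions of $\Z^2$ have zero Euler class, while an example of M. Bestvina described there shows that this fails for homeomorphisms. J. Alonso, N. Guelman, C. Rivas and J. Xavier \cite{agrx} found obstructions to planar actions of the solvable groups $BS(1,n)$ when one generator is linear and the other has bounded displacement.

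Here we solve the existence problem for finitely generated nilpotent groups, with no hypothesis on the action. Throughout, an \emph{action} on the plane is an action by orientation preserving homeomorphisms. Torsion-free nilpotent groups act faithfully on the line, hence on the plane, so the question is how the torsion may sit inside the group. We will see that this reduces to deciding when a central element can act as the translation
$$T(x,y)=(x+1,y).$$
The obvious maps commuting with $T$ are the \emph{polynomial shears}
$$(x,y)\mapsto (x+P(y),\,y+c),\qquad P\in\R[y],\ c\in\R.$$
They also act on the open annulus $A=\R^2/\langle T\rangle=\R/\Z\times\R$.

Let $\Gamma$ be a finitely generated torsion-free nilpotent group and let $\Gamma_\R$ be its Malcev completion, the simply connected nilpotent Lie group in which $\Gamma$ is a cocompact lattice. A homomorphism $\ell:\Gamma\to\R$ extends continuously to $\Gamma_\R$, and we write $K_\ell$ for the kernel of the extension. We call a central element $t\in\Gamma$ \emph{admissible} if
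$$t\in K_\ell\setminus[K_\ell,K_\ell]\quad\text{for some homomorphism }\ell:\Gamma\to\R\text{, possibly zero.}$$

\begin{teo}\label{main1}
Let $\Gamma$ be a finitely generated torsion-free nilpotent group and let $t\neq1$ be central. The following are equivalent:
\begin{enumerate}
\item $\Gamma$ has an action on the plane in which $t$ acts as $T$;
\item $t$ is admissible;
\item $\Gamma$ has an action by polynomial shears in which $t$ acts as $T$;
\item $\Gamma$ has a faithful action on the plane in which $t$ acts as $T$.
\end{enumerate}
\end{teo}

\begin{teo}\label{main2}
For a finitely generated nilpotent group $G$ the following are equivalent:
\begin{enumerate}
\item $G$ has a faithful action on the plane;
\item $G\cong\Gamma/\langle t\rangle$, with $\Gamma$ finitely generated, torsion-free and nilpotent, and $t$ central and admissible;
\item $G$ has an action on $A$ by polynomial shears that is faithful on the torsion subgroup.
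\end{enumerate}
\end{teo}

\begin{teo}\label{main3}
A finitely generated nilpotent group $G$ has a faithful area preserving action on the plane if and only if its torsion subgroup is cyclic and meets $[G,G]$ trivially.
\end{teo}

To illustrate, let $H_{2d+1}$ be the integer Heisenberg group, generated by $a_1,b_1,\dots,a_d,b_d$ and $t$, where $[a_i,b_i]=t$ and all other pairs of generators commute. For $n\geq2$ the groups in the following table are all nilpotent and virtually abelian, and their torsion elements form a central copy of $\Z/n$. So their finite subgroups do not tell them apart.

\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Group & Faithful action & Faithful area preserving action\\ \hline
$\Z^d\times\Z/n$ & yes & yes\\ \hline
$H_3/\langle t^n\rangle$ & yes & no\\ \hline
$H_{2d+1}/\langle t^n\rangle$, $d\geq2$ & no & no\\ \hline
\end{tabular}
\end{center}

The action in the second row is essentially Bestvina's example. In general one must allow $\ell$ to be irrational, and the answer has an arithmetic side: a central element of the Heisenberg group over $\Z[\sqrt2]$ can act as $T$, while over $\Z[i]$ it cannot (Corollary \ref{fields}).

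The obstructions in these theorems all come from the next result, which is not restricted to nilpotent groups. Let $\cZ$ be the group of orientation preserving homeomorphisms of the plane that commute with $T$. If a subgroup of $\cZ$ preserves a Radon measure on $A$, the net mass that an element carries upwards defines a homomorphism to $\R$, the \emph{flux} (see Section \ref{s:basic}).

\begin{teo}\label{undist}
Let $\Gamma\subset\cZ$ be a group preserving a non-zero Radon measure on $A$, with flux $\ell$. For every finite set $S\subset\Gamma$ and every $M\geq0$ there is $C$ with the following property. If $g_0=1,g_1,\dots,g_n=T^k$ satisfy $g_i^{-1}g_{i+1}\in S$ and $|\ell(g_i)|\leq M$ for all $i$, then $|k|\leq Cn$.
\end{teo}

In particular, when the flux vanishes, $T$ is undistorted in every finitely generated subgroup containing it. On the closed annulus this is immediate, because each generator has bounded displacement. On the open annulus the displacement need not be bounded, or even integrable. We follow curves instead of points, and compare symplectic actions on two families of curves at different heights. Using differences of actions to prove undistortion is an idea of Polterovich \cite{po}, and the symplectic input is the graph selector of Chaperon, Sikorav and Viterbo.

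The method needs the quotient by the central element to be an annulus. It does not treat a central element that is only assumed to be fixed point free, and it does not settle Zimmer's conjecture for surface homeomorphisms.

\section{Preliminaries}\label{s:prelim}

We collect the results that will be quoted. The first is due to Brouwer, Ker\'ekj\'art\'o and Eilenberg; see \cite{ck}.

\begin{teo}\label{kerek}
An orientation preserving homeomorphism of the plane of finite order is conjugate to a rotation. In particular, if it is not the identity, it has exactly one fixed point.
\end{teo}

Since $T$ preserves the fixed point set of each element of $\cZ$, the group $\cZ$ is torsion-free.

An \emph{exact curve} is a pair $(L,f)$, where $L\subset A$ is a smooth essential simple closed curve and $f:L\to\R$ satisfies $df=y\,dx|_L$. Such an $f$ exists precisely when $\int_Ly\,dx=0$.

\begin{teo}\label{selector}
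One can assign a real number $c(L,f)$ to each exact curve in such a way that, for any two exact curves, $L\cap L'\neq\emptyset$ and
$$\min_{L\cap L'}(f-f')\ \leq\ c(L,f)-c(L',f')\ \leq\ \max_{L\cap L'}(f-f').$$
\end{teo}

This is a standard consequence of the theory of generating functions, and we recall how. Identify $A$ with $T^*S^1$. Join $L$ to the zero section through embedded curves, and translate each of them vertically to make it exact. This shows that $L$ is Hamiltonian isotopic to the zero section. By Sikorav \cite{si} it has a generating function $F(x,\xi)$ quadratic at infinity, which we normalize so that it induces $f$ on $L$. Let $c(L,f)$ be the minimax value of $F(0,\cdot)$ with $\Z/2$ coefficients; this is the value at $0$ of the graph selector \cite{ch,pps}. The critical points of $F(x,\xi)-F'(x,\xi')$ correspond to the points of $L\cap L'$, and its critical values are the values of $f-f'$ there. By Viterbo \cite{vi}, the minimax of this function over the fibre $x=0$ equals $c(L,f)-c(L',f')$, and it lies between the two critical values associated with the generators of $H^0(S^1)$ and $H^1(S^1)$.

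For the Malcev completion we refer to \cite[Chapter II]{ra}. Finitely generated nilpotent groups have polynomial growth, and their torsion elements form a finite normal subgroup. We also need the following estimate, which is contained in \cite{gu}.

\begin{teo}\label{guiv}
Let $K$ be a simply connected nilpotent Lie group with a left invariant Riemannian metric. If $t\in[K,K]$, then the distance from $1$ to $t^k$ is $O(\sqrt k)$.
\end{teo}

Finally, the area preserving examples use the construction of Farb and Franks \cite{ff}.

\begin{teo}\label{farb}
Every finitely generated torsion-free nilpotent group acts faithfully on $[0,1]$ by $C^1$ diffeomorphisms with derivative $1$ at both endpoints.
\end{teo}

\section{Basic computations}\label{s:basic}

An element of $\cZ$ induces a homeomorphism of $A$, which we denote by the same letter. It preserves the orientation and acts trivially on homology, so it preserves each end.

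In this section $\Gamma\subset\cZ$ preserves a Radon measure $m$ on $A$, and \emph{null} means of $m$-measure zero. All but countably many horizontal circles are null. After a vertical translation we assume that $\gamma_0=\{y=0\}$ is one of them. Put $A^-=\{y<0\}$ and define the flux by
$$\ell(g)=m(gA^-\setminus A^-)-m(A^-\setminus gA^-).$$
Both sets are relatively compact, so this number is finite.

Let $\sigma$ be a closed curve in $A$ and $\deg\sigma\in\Z$ its homology class. Let $w_\sigma:A\setminus\sigma\to\Z$ be its winding number function, normalized to be $0$ near the upper end and $\deg\sigma$ near the lower end. If $\sigma$ is simple of degree one, $w_\sigma$ is the indicator function of the region below $\sigma$. The function
$$W_\sigma=w_\sigma-(\deg\sigma)\,\mathbf 1_{A^-}$$
vanishes near both ends. We say that $\sigma$ is \emph{tame} if it lies in a null finite graph. Then $W_\sigma$ takes finitely many values, and we define the \emph{height} of $\sigma$ as
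$$h(\sigma)=\int W_\sigma\,dm .$$

\begin{lema}\label{height}
For $g\in\Gamma$ and $\sigma$ tame we have $h(g\sigma)=h(\sigma)+\ell(g)\deg\sigma$. In particular $\ell$ is a homomorphism. If $\ell\neq0$, every neighbourhood of either end has infinite measure.
\end{lema}

\begin{proof}
Since $w_{g\sigma}=w_\sigma\circ g^{-1}$, we have
$$W_{g\sigma}=W_\sigma\circ g^{-1}+(\deg\sigma)(\mathbf 1_{gA^-}-\mathbf 1_{A^-}).$$
Integration gives the formula. Applying it to the images of $\gamma_0$ shows that $\ell$ is additive. Finally $-m(A^-)\leq\ell\leq m(A\setminus A^-)$, and a non-zero homomorphism is unbounded in both directions.
\end{proof}

We shall need to put arcs in general position with respect to arcs that have no regularity.

\begin{lema}\label{cross}
Let $E\subset A$ be a finite union of arcs and let $O\subset A$ be open and connected. Any two points of $O\setminus E$ that are not atoms of $m$ are joined in $O$ by a null arc that meets $E$ in a finite set.
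\end{lema}

\begin{proof}
Write $E=\bigcup E_i$, with each $E_i$ an arc. Let $E^0$ consist of the endpoints of the $E_i$ and of the boundaries of $E_i\cap E_j$ relative to $E_i$, for all $i,j$. It is a finite union of totally disconnected compact sets, so it is totally disconnected, and $O\setminus E^0$ is connected. Near a point outside $E^0$, all the arcs through that point coincide. By the Schoenflies theorem, $O\setminus E^0$ is therefore covered by charts homeomorphic to a round disc in which $E$ is empty or a diameter.

Call a point \emph{good} if it is neither in $E$ nor an atom. Good points are dense. Two good points of a chart are joined by uncountably many paths made of two segments, pairwise disjoint except at their ends. Each of these meets $E$ in a finite set, and one of them is null. Concatenate such paths along a chain of charts, and extract an arc.
\end{proof}

\section{Rigidity when an orbit avoids an end}\label{s:end}

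In this case no measure is needed. The argument is the one that makes a planar group with a compact invariant set act on a circle; compare \cite{ca}.

\begin{lema}\label{ends}
Let $\Gamma\subset\cZ$ be a group with an orbit in $A$ that misses a neighbourhood of one of the ends. For every finite set $S\subset\Gamma$ there is $C$ such that $|k|\leq Cn$ whenever $T^k$ is a product of $n$ elements of $S$.
\end{lema}

\begin{proof}
We may assume that $T\in\Gamma$. It suffices to find an order preserving action of $\Gamma$ on a non-empty set $\Pi\subset\R$ in which $T$ acts as $\xi\mapsto\xi+1$. Indeed, for a fixed $\xi_0\in\Pi$ we then have $|s\xi-\xi|\leq|s\xi_0-\xi_0|+1$ for all $\xi\in\Pi$, and the estimate follows.

Let $X$ be the closure of the orbit. By symmetry we suppose that $X$ misses $\{y<-r\}$. The component $U$ of $A\setminus X$ containing $\{y<-r\}$ is invariant. Let $\tilde U\subset\R^2$ be its preimage.

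Suppose first that $\pi_1(U)$ is cyclic. Adding the lower end to $U$ gives a simply connected domain of the sphere $A\cup\{\pm\infty\}$, whose complement has at least two points. By Carath\'eodory's theory, the action extends to its circle of prime ends. So the action on $\tilde U$ extends to the line covering this circle. It commutes with the deck translation, hence it preserves the order, and we take $\Pi=\R$.

Otherwise write $U=\HH/\Lambda$, where $\HH$ is the upper half-plane and $\Lambda$ is a non-elementary Fuchsian group. We arrange that the lower end is the cusp at $\infty$, with stabilizer generated by $z\mapsto z+1$. The covering $\HH\to\tilde U$ identifies a neighbourhood of this cusp with the half-plane $\{y<-r\}$. So each $g\in\Gamma$ has a unique lift to $\HH$ that agrees with $g$ far down in this half-plane. These lifts form an action, in which $T$ is a unit translation.

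The action permutes the lifts of the cusp, so it permutes the non-empty set $\Pi=\Lambda\infty\setminus\{\infty\}\subset\R$. The vertical lines over the points $\xi\in\Pi$ are sent by $g$ to disjoint lines going from $g\xi$ to $\infty$. Among three such lines, the one with the middle endpoint is the one that separates the other two. Hence $g$ is monotone on $\Pi$, and it is increasing because it commutes with $T$.
\end{proof}

When Lemma \ref{ends} does not apply, slow growth provides an invariant measure. The argument goes back to Plante \cite{pl}.

\begin{lema}\label{radon}
Let $\Gamma\subset\cZ$ be finitely generated and of subexponential growth. If every orbit in $A$ accumulates on both ends, then $\Gamma$ preserves a non-zero Radon measure on $A$.
\end{lema}

\begin{proof}
Fix a finite symmetric generating set, with word length $|\cdot|$. For large $r$, no generator sends a point of $\{y\leq-r\}$ into $\{y\geq r\}$. So every orbit meets $V=\{|y|<r\}$, and each compact set is covered by finitely many translates of $V$.

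Fix $z\in V$. For $0<\epsilon\leq1$ let $m_\epsilon$ be the finite measure $\sum_ge^{-\epsilon|g|}\delta_{gz}$, rescaled so that $m_\epsilon(V)=1$. We have $g_*m_\epsilon\leq e^{\epsilon|g|}m_\epsilon$. Thus the $m_\epsilon$ are uniformly bounded on each compact set, and any vague limit as $\epsilon\to0$ is invariant. Such a limit gives $\overline V$ measure at least $1$.
\end{proof}

\section{Rigidity in the measure preserving case}\label{s:measure}

This section contains the proof of Theorem \ref{undist}. Let $m$ be the invariant measure. We may assume that $S$ is symmetric, contains the identity and generates $\Gamma$, and that $M=0$ if $\ell=0$. By Lemma \ref{ends} we may also assume that every orbit accumulates on both ends.

Theorem \ref{selector} will be applied after an approximation, which changes heights slightly. For this reason we work with curves whose height can be adjusted. Fix a smooth function $\psi$ on $\R/\Z$ that is positive on $(0,1/2)$ and zero elsewhere. For $\lambda\in[0,1]$ let $C_\lambda$ be the graph of $\lambda\psi$, oriented with degree one, and let $Y^0=\bigcup_\lambda C_\lambda$. This set is the union of a closed disc and the arc $[1/2,1]\times\{0\}$.

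A \emph{ring} is a set $Y=\phi(Y^0)$, where $\phi$ is a homeomorphism of $A$ preserving the orientation and the ends, and $\phi(C_0\cup C_1)$ is null. The image of the disc is the \emph{stone} of $Y$, and the image of $[1/2,1]\times\{0\}$ is its \emph{arc}. The \emph{range} of $Y$ is the open interval
$$\big(h(\phi C_0),\,h(\phi C_1)\big),$$
whose length is the measure of the stone. By the Schoenflies theorem, we get a ring from any closed disc with null boundary and any null arc joining two of its boundary points from outside, provided that their union is essential.

Two rings are \emph{transverse} if the stone of each is disjoint from the other ring, and their arcs meet in a finite set. A \emph{bigon} of two transverse rings is a closed curve that goes from a common point to a common point along one arc, and returns along the other. It need not be simple, and it may be constant. There are finitely many bigons, and they are tame.

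\begin{lema}\label{rings}
There are rings $Y,Y'$ and numbers $p_0<p_1$ such that both ranges contain $[p_0-M,p_1+M]$, and $Y'$ is transverse to $sY$ for every $s\in S$.
\end{lema}

\begin{proof}
We first find $r>0$, null polygonal simple closed curves $\gamma,\gamma'\subset\{|y|<r\}$ of degree one, and closed rectangles with null boundary
$$B\subset\bigcap_{s\in S}s\{y>r\},\qquad B'\subset\bigcap_{s\in S}s\{y<-r\},$$
such that
\begin{equation}\label{room}
2M<h(\gamma')-h(\gamma)<\min\{m(B),m(B')\}.
\end{equation}

Suppose that $\ell\neq0$ or that $m$ has an atom. Then every neighbourhood of either end has infinite measure, by Lemma \ref{height} or because the orbit of the atom accumulates on both ends. In this case we choose two horizontal circles far apart, then $r$, and then the rectangles.

In the remaining case $M=0$ and $m$ has no atoms. Choose $r$ with $m\{|y|<r\}>0$. The support of $m$ is invariant, so it accumulates on both ends, and we can choose $B$ and $B'$ of positive measure. Take a rectangle in $\{|y|<r\}$ with null boundary and with positive measure smaller than $m(B)$ and $m(B')$. Take a null horizontal circle through its interior, and let $\gamma$ and $\gamma'$ be obtained by diverting this circle along the lower and the upper part of the boundary of the rectangle.

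Now join $\gamma$ to $B$ by a null polygonal arc lying above $\gamma$, and push a thin finger of $\gamma$ along it until it reaches $B$. This gives a ring $Y\subset\{y>-r\}$ with stone $B$. The endpoints of its range are as close as we wish to $h(\gamma)$ and $h(\gamma)+m(B)$. In the same way, a finger from $\gamma'$ down to $B'$ gives a ring $Y'\subset\{y<r\}$, and the endpoints of its range are close to $h(\gamma')-m(B')$ and $h(\gamma')$. By \eqref{room}, the two ranges contain a common closed interval of length greater than $2M$. By the choice of the rectangles, $sB\cap Y'=\emptyset$ and $B'\cap sY=\emptyset$ for all $s\in S$.

Let $\alpha,\alpha'$ be the arcs of $Y,Y'$, and put $E=\bigcup_{s\in S}s\alpha$. The endpoints of $\alpha'$ are not in $E$. Take a subarc $\beta$ of the interior of $\alpha'$ that contains $\alpha'\cap E$ in its interior. Take a thin open disc $O\supset\beta$, disjoint from $B'$, such that $O\cup\alpha'$ is simply connected. Replace $\beta$ by an arc in $O$ given by Lemma \ref{cross}, and extract from the resulting path an arc with the same endpoints as $\alpha'$. The new ring is transverse to every $sY$. The endpoints of its range have moved by at most $m(O)$, which is arbitrarily small because $\alpha'$ is null.
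\end{proof}

The next lemma is the main estimate. The group plays no role in it.

\begin{lema}\label{cycle}
Let $Y_i$, $i\in\Z/q$, be rings with arcs $\alpha_i$, whose ranges contain $[p_0,p_1]$, where $p_0<p_1$. Suppose that $Y_i$ and $Y_{i+1}$ are transverse for all $i$, and that each of their bigons $\sigma$ satisfies
$$|h(\sigma)-p\deg\sigma|\leq D\qquad\text{for }p=p_0\text{ and }p=p_1.$$
Then there are points $z_i\in\alpha_i\cap\alpha_{i+1}$ such that the closed curve $\zeta$ that follows each $\alpha_i$ from $z_{i-1}$ to $z_i$ satisfies
$$|\deg\zeta|\leq\frac{2q(D+1)}{p_1-p_0}.$$
\end{lema}

\begin{proof}
Write $Y_i=\phi_i(Y^0)$. Fix $\eta\in(0,1)$ such that all the ranges contain $[p_0-\eta,p_1+\eta]$. Let $\mathcal F$ be the finite family formed by the curves $\phi_iC_0$, the curves $\phi_iC_1$, and the bigons of consecutive rings. Let $N_\delta$ be the open $\delta$-neighbourhood of the null compact set $\gamma_0\cup\bigcup_i\phi_i(C_0\cup C_1)$. Fix $\delta\in(0,1/10)$ such that
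\begin{equation}\label{small}
\int_{N_{3\delta}}|W_\sigma|\,dm<\eta/2\qquad\text{for all }\sigma\in\mathcal F .
\end{equation}

\emph{Smoothing the rings.} Approximate each $\phi_i$, uniformly on $Y^0$, by a diffeomorphism $\phi_i^*$. Let $\alpha_i^*$ be the arc of $\phi_i^*(Y^0)$. If the approximations are close enough, the following properties hold.
\begin{itemize}
\item[(a)] The stone of $\phi_i^*(Y^0)$ is disjoint from $\phi_{i\pm1}^*(Y^0)$.
\item[(b)] For $j=0,1$, the curves $\phi_i^*C_j$ and $\phi_iC_j$ are homotopic in $N_{2\delta}$.
\item[(c)] Each point of $\alpha_i^*\cap\alpha_{i+1}^*$ has a \emph{shadow} in $\alpha_i\cap\alpha_{i+1}$, with this property: a closed curve made of subarcs of the $\alpha_i^*$, with corners at intersections of consecutive arcs, is homotopic in $N_{2\delta}$ to the corresponding curve made of subarcs of the $\alpha_i$, with corners at the shadows.
\end{itemize}
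To see (c), suppose that $\phi_i^*(a)=\phi_{i+1}^*(b)$. By compactness, $(a,b)$ is uniformly close to a pair $(a',b')$ with $\phi_i(a')=\phi_{i+1}(b')$, and this point is the shadow. The homotopy moves $\phi_i^*$ to $\phi_i$ along short segments. At each corner it is completed inside the ball of radius $2\delta$ around the shadow.

\emph{Smoothing the measure.} Restrict $m$ to $A\setminus N_{3\delta}$, convolve it with a smooth probability density supported in the open ball of radius $\delta$, and add $\epsilon$ times Lebesgue measure. We get a measure $m^*$ with a smooth density $\rho\geq\epsilon$. Put $u(x,y)=\int_0^y\rho(x,v)\,dv$. Then $(x,y)\mapsto(x,u)$ is a diffeomorphism of $A$. For a piecewise smooth closed curve $\sigma$, Stokes' theorem gives
$$h^*(\sigma):=\int W_\sigma\,dm^*=\int_\sigma u\,dx .$$

Let $\sigma^*$ be one of the curves $\phi_i^*C_0$ or $\phi_i^*C_1$, or a closed curve made of a subarc of $\alpha_i^*$ and a subarc of $\alpha_{i+1}^*$. By (b) and (c) it is homotopic in $N_{2\delta}$ to some $\sigma\in\mathcal F$. On a ball of radius $\delta$ centred outside $N_{3\delta}$, the function $W_{\sigma^*}$ is constant and equal to the value of $W_\sigma$ at the centre. Therefore
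$$h^*(\sigma^*)=\int_{A\setminus N_{3\delta}}W_\sigma\,dm+\epsilon\int_{\sigma^*}y\,dx .$$
The curves $\sigma^*$ lie in a compact set and have bounded length. So by \eqref{small} we can fix $\epsilon$ such that, for all of them,
\begin{equation}\label{close}
|h^*(\sigma^*)-h(\sigma)|<\eta .
\end{equation}

\emph{Comparing two heights.} Let $p$ be $p_0$ or $p_1$. By \eqref{close} we have $h^*(\phi_i^*C_0)<p<h^*(\phi_i^*C_1)$. So for each $i$ there is a curve $L_i=\phi_i^*C_{\lambda_i}$ with $h^*(L_i)=p$. The form $(u-p)\,dx$ has a primitive $f_i$ on $L_i$. We apply Theorem \ref{selector} in the coordinates $(x,u-p)$, and put $c_i=c(L_i,f_i)$.

By (a), the non-empty set $L_i\cap L_{i+1}$ equals $\alpha_i^*\cap\alpha_{i+1}^*$, so it does not depend on $p$. Choose a point $z_i^*$ in it, the same for both values of $p$. The values of $f_i-f_{i+1}$ at two points of this set differ by $h^*(\sigma^*)-p\deg\sigma^*$, where $\sigma^*$ goes from one point to the other along $\alpha_i^*$ and returns along $\alpha_{i+1}^*$. By \eqref{close} and the hypothesis, this difference is at most $D+1$ in absolute value. Theorem \ref{selector} now gives
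$$\big|(f_i-f_{i+1})(z_i^*)-(c_i-c_{i+1})\big|\leq D+1 .$$

Let $\zeta^*$ be the closed curve that follows each $\alpha_i^*$ from $z_{i-1}^*$ to $z_i^*$. When we sum over $i\in\Z/q$ the numbers $c_i$ cancel, and
$$\sum_i(f_i-f_{i+1})(z_i^*)=\sum_i\big(f_i(z_i^*)-f_i(z_{i-1}^*)\big)=h^*(\zeta^*)-p\deg\zeta^* .$$
Thus $|h^*(\zeta^*)-p\deg\zeta^*|\leq q(D+1)$, both for $p=p_0$ and for $p=p_1$. Subtracting, we get
$$(p_1-p_0)\,|\deg\zeta^*|\leq2q(D+1).$$
Let $z_i$ be the shadow of $z_i^*$. Then $\deg\zeta=\deg\zeta^*$ by (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{undist}]
Take $Y,Y',p_0,p_1$ from Lemma \ref{rings}. Let $D$ be the maximum of $|h(\sigma)-p\deg\sigma|$ over all $p\in[p_0-M,p_1+M]$ and all bigons $\sigma$ of the pairs $(Y',sY)$, $s\in S$. Fix lifts $\tilde\alpha,\tilde\alpha'\subset\R^2$ of the arcs of $Y,Y'$. By compactness there is $R$ such that
\begin{equation}\label{shift}
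\tilde\alpha'\cap T^js\tilde\alpha\neq\emptyset\ \text{ with } s\in S\quad\Longrightarrow\quad|j|\leq R .
\end{equation}
None of these constants depends on the sequence $(g_i)$.

Given the sequence, consider the $2n$ rings
$$g_0Y,\ g_0Y',\ g_1Y,\ g_1Y',\ \dots,\ g_{n-1}Y,\ g_{n-1}Y' .$$
They form a cycle, because $g_nY=Y$ in $A$. Each consecutive pair is the image under some $g_i$ of a pair $\{Y',sY\}$ with $s\in S$, so it is transverse. Since $|\ell(g_i)|\leq M$, Lemma \ref{height} shows that all the ranges contain $[p_0,p_1]$, and that the bigons satisfy the hypothesis of Lemma \ref{cycle}. We obtain a closed curve $\zeta$ with
$$|\deg\zeta|\leq\frac{4n(D+1)}{p_1-p_0}.$$

Lift $\zeta$ to the plane, starting at a point of $\tilde\alpha$. The lift runs successively along arcs of the form $T^jg_i\tilde\alpha$ and $T^jg_i\tilde\alpha'$. By \eqref{shift}, the exponent $j$ changes by at most $R$ at each corner. So the lift ends on $T^jg_n\tilde\alpha=T^{j+k}\tilde\alpha$, with $|j|\leq2nR$. The lifts of an arc are pairwise disjoint, hence $\deg\zeta=j+k$. Therefore
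$$|k|\leq\left(\frac{4(D+1)}{p_1-p_0}+2R\right)n. \qedhere$$
\end{proof}

\section{Rigidity for nilpotent groups}\label{s:nil}

In this section and the next, $\Gamma$ is a finitely generated torsion-free nilpotent group and $t\neq1$ is a central element.

\begin{lema}\label{short}
Let $\ell:\Gamma\to\R$ be a homomorphism with $t\in[K_\ell,K_\ell]$. There are a finite set $S\subset\Gamma$ and $M\geq0$ such that, for every $k\geq1$, there is a sequence $g_0=1,\dots,g_n=t^k$ in $\Gamma$ with $g_i^{-1}g_{i+1}\in S$, $|\ell(g_i)|\leq M$ and $n=O(\sqrt k)$.
\end{lema}

\begin{proof}
By Theorem \ref{guiv} there are $x_0=1,\dots,x_n=t^k$ in $K_\ell$, with $n=O(\sqrt k)$ and with $x_i^{-1}x_{i+1}$ in the unit ball. Let $Q\ni1$ be a compact set with $\Gamma_\R=\Gamma Q$. Write $x_i=g_iq_i$ with $g_i\in\Gamma$, $q_i\in Q$ and $q_0=q_n=1$. Then $g_i^{-1}g_{i+1}=q_ix_i^{-1}x_{i+1}q_{i+1}^{-1}$ lies in a fixed compact set, which contains finitely many elements of $\Gamma$. Moreover $\ell(g_i)=-\ell(q_i)$ is bounded.
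\end{proof}

\begin{cor}\label{necessary}
Suppose that $\Gamma$ acts on the plane with $t$ acting as $T$. Then $t$ is admissible. Moreover, if the action on $A$ preserves a non-zero Radon measure with flux $\ell$, then $t\in K_\ell\setminus[K_\ell,K_\ell]$.
\end{cor}

\begin{proof}
The image of $\Gamma$ lies in $\cZ$. Suppose that it preserves a non-zero Radon measure with flux $\ell$. Then $\ell(t)=0$, because $T$ acts trivially on $A$. If $t$ were in $[K_\ell,K_\ell]$, Lemma \ref{short} and Theorem \ref{undist} would give $k=O(\sqrt k)$, which is absurd.

If there is no such measure, Lemma \ref{radon} shows that some orbit misses a neighbourhood of an end. Then Lemmas \ref{ends} and \ref{short}, with $\ell=0$, show in the same way that $t\notin[\Gamma_\R,\Gamma_\R]$.
\end{proof}

\section{Examples}\label{s:examples}

We now construct actions for every admissible element, and then test admissibility in some concrete groups.

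\subsection{Polynomial actions}\label{s:poly}

Suppose that $t\in K_\ell\setminus[K_\ell,K_\ell]$. The abelianization of $K_\ell$ is a vector space, so there is a continuous homomorphism $\tau:K_\ell\to\R$ with $\tau(t)=1$. If $\ell\neq0$, choose a one-parameter subgroup $(a^y)_{y\in\R}$ of $\Gamma_\R$ with $\ell(a^y)=y$. If $\ell=0$, put $a^y=1$. For $g\in\Gamma$ define
$$P_g(y)=\tau\big(a^{-y-\ell(g)}\,g\,a^y\big).$$
The argument of $\tau$ lies in $K_\ell$, and $P_g$ is a polynomial by the Baker--Campbell--Hausdorff formula. We have $P_t=1$ and
\begin{equation}\label{cocycle}
P_{gg'}(y)=P_g(y+\ell(g'))+P_{g'}(y).
\end{equation}
Hence $g(x,y)=(x+P_g(y),\,y+\ell(g))$ is an action by polynomial shears in which $t$ acts as $T$.

\subsection{Faithful actions}\label{s:faithful}

The action just built may have a large kernel, which we remove by modifying the second coordinate. Let $N$ be the quotient of $\Gamma/\langle t\rangle$ by its torsion subgroup. It is torsion-free and nilpotent, and $\ell$ factors through it.

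There are a faithful order preserving action $\varphi$ of $N$ on $\R$ and a continuous map $\pi:\R\to\R$ such that $\pi(\varphi_gy)=\pi(y)+\ell(g)$. If $\ell=0$, take any faithful action and $\pi=0$. Otherwise use Denjoy's construction: start from the action by the translations $\ell(g)$, blow up each point of the orbit of $0$ to an interval, and let the kernel of $\ell$ in $N$ act faithfully on the interval inserted at $0$. The map $\pi$ collapses the inserted intervals.

By \eqref{cocycle}, the formula
$$g(x,y)=\big(x+P_g(\pi(y)),\ \varphi_g(y)\big)$$
defines an action of $\Gamma$ in which $t$ acts as $T$. If $g$ acts trivially, then it is trivial in $N$, so $g^n=t^j$ for some $n\geq1$ and $j\in\Z$. Then $T^j$ is the identity, so $j=0$ and $g=1$. The action is faithful.

\begin{proof}[Proof of Theorem \ref{main1}]
Corollary \ref{necessary} shows that (1) implies (2). Sections \ref{s:poly} and \ref{s:faithful} show that (2) implies (3) and (4), and each of these implies (1).
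\end{proof}

\subsection{Heisenberg groups}

Let $\mathfrak g$ be the Lie algebra of $\Gamma_\R$.

\begin{lema}\label{twostep}
Suppose that $\Gamma$ is two-step nilpotent and that $\log t\in[\mathfrak g,\mathfrak g]$. Then $t$ is admissible if and only if there is a linear form $\tau$ on $[\mathfrak g,\mathfrak g]$, with $\tau(\log t)\neq0$, such that the alternating form $\tau([\cdot,\cdot])$ on $\mathfrak g/[\mathfrak g,\mathfrak g]$ has rank two.
\end{lema}

\begin{proof}
The choice $\ell=0$ is excluded by the hypothesis. For $\ell\neq0$, the Lie algebras of the groups $K_\ell$ are exactly the hyperplanes $\mathfrak k\supset[\mathfrak g,\mathfrak g]$. We have $\log t\notin[\mathfrak k,\mathfrak k]$ if and only if some $\tau$ with $\tau(\log t)\neq0$ vanishes on $[\mathfrak k,\mathfrak k]$. A non-zero alternating form vanishes on some hyperplane if and only if it has rank two.
\end{proof}

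In particular, the generator of the centre of $H_{2d+1}$ is admissible only for $d=1$.

\begin{cor}\label{fields}
Let $\mathcal O$ be the ring of integers of a number field $\mathbb K$. Let $\Gamma$ be the group of upper unitriangular $3\times3$ matrices over $\mathcal O$, and let $t\neq1$ be central. Then $\Gamma$ has an action on the plane in which $t$ acts as $T$ if and only if $\mathbb K$ has a real embedding.
\end{cor}

\begin{proof}
The algebra $\mathbb K_\R=\mathbb K\otimes\R$ is a product of copies of $\R$ and $\mathbb C$. We have $[\mathfrak g,\mathfrak g]=\mathbb K_\R$, and the form in Lemma \ref{twostep} is $\tau(ab'-a'b)$ on $\mathbb K_\R^2$. Its rank is twice the total real dimension of the factors on which $\tau$ is not zero. So the rank is two exactly when $\tau$ is a non-zero multiple of a real embedding. Such a $\tau$ does not vanish at $\log t\in\mathcal O\setminus\{0\}$.
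\end{proof}

\section{Applications to groups with torsion}\label{s:torsion}

Torsion produces a global fixed point, and hence a central translation on a covering space.

\begin{lema}\label{lift}
Let $G$ be a finitely generated nilpotent group with non-trivial torsion, acting faithfully on the plane. Then $G$ fixes a point. Identify the complement of this point with $A$, and let $\Gamma\subset\cZ$ be the group of all lifts of elements of $G$. Then $\Gamma$ is finitely generated, torsion-free and nilpotent, and $G\cong\Gamma/\langle T\rangle$.
\end{lema}

\begin{proof}
A non-trivial normal subgroup of a nilpotent group meets the centre. So $G$ has a non-trivial central element of finite order. By Theorem \ref{kerek} this element has a unique fixed point, which is then fixed by $G$. The action on the complement preserves the orientation and the ends, so the lifts commute with $T$. Thus $\Gamma$ is a central extension of $G$ by $\langle T\rangle$. It is torsion-free because $\cZ$ is.
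\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Assume (1). If $G$ is torsion-free, (2) holds with $\Gamma=G\times\langle t\rangle$. Otherwise (2) follows from Lemma \ref{lift} and Theorem \ref{main1}.

Assume (2). A faithful action of $\Gamma$ in which $t$ acts as $T$ induces a faithful action of $G$ on $A$. Adding the lower end to $A$ gives (1). The polynomial action of $\Gamma$ also induces an action of $G$ on $A$. Suppose that $g\in\Gamma$ satisfies $g^n=t^j$ with $n\geq1$, and that it acts as $T^i$. Then $j=ni$, so $(gt^{-i})^n=1$ and $g=t^i$. This gives (3).

Assume (3). Let $\Gamma$ be the group of pairs $(g,\tilde g)$, where $g\in G$ and $\tilde g\in\cZ$ is a lift of the shear by which $g$ acts, and let $t=(1,T)$. This is a central extension of $G$ by $\langle t\rangle$. If $(g,\tilde g)$ has finite order, then $\tilde g$ is the identity, so $g$ is a torsion element acting trivially, and $g=1$. Hence $\Gamma$ is torsion-free, and $t$ is admissible by Theorem \ref{main1}. This gives (2).
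\end{proof}

We shall use the following remark twice. Suppose that $G=\Gamma/\langle t\rangle$, with $\Gamma$ finitely generated, torsion-free and nilpotent and $t\neq1$ central, and that the torsion subgroup of $G$ has order $n$. Its preimage in $\Gamma$ is torsion-free and virtually cyclic, so it is generated by an element $z$ with $z^n=t$. Roots are unique in $\Gamma$, so $z$ is central.

\begin{cor}\label{finitecomm}
Let $G$ be a central extension of $\Z^d$ by $\Z/n$, with commutator form $\omega:\Z^d\times\Z^d\to\Z/n$. Then $G$ acts faithfully on the plane if and only if $\omega=\alpha\wedge\beta$ for some homomorphisms $\alpha,\beta:\Z^d\to\Z/n$. In particular, for $n\geq2$, the group $H_{2d+1}/\langle t^n\rangle$ acts faithfully if and only if $d=1$.
\end{cor}

\begin{proof}
Suppose that $G=\Gamma/\langle t\rangle$ with $t$ admissible. By the remark, $\Gamma$ is a central extension of $\Z^d$ by $\langle z\rangle$. Its integer commutator form reduces modulo $n$ to $\omega$, up to a unit. By Lemma \ref{twostep} this form is zero or has rank two, so it is the wedge product of two integer linear forms.

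Conversely, lift $\alpha$ and $\beta$ to integer linear forms, and let $\Gamma$ be the central extension of $\Z^d$ by $\langle z\rangle\cong\Z$ whose commutator form is their wedge product. Then $z^n$ is admissible. A central extension of $\Z^d$ is determined by its commutator form, so $G\cong\Gamma/\langle z^n\rangle$.

For the last assertion, note that the commutator form of $H_{2d+1}/\langle t^n\rangle$ has rank $2d$ modulo any prime dividing $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $F$ be the torsion subgroup of $G$, and let $n$ be its order. Suppose that $G$ has a faithful area preserving action and that $n>1$. Take $\Gamma$ from Lemma \ref{lift}. Area is an invariant Radon measure on $A$, and it is finite near the end corresponding to the fixed point. So its flux vanishes, by Lemma \ref{height}. Corollary \ref{necessary} then gives a homomorphism $\tau:\Gamma\to\R$ with $\tau(T)=1$. It induces a homomorphism $G\to\R/\Z$, which is injective on $F$ because $\tau(z)=1/n$. Thus $F$ is cyclic and meets $[G,G]$ trivially.

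Conversely, suppose that $F$ has these two properties. An embedding of $F$ in the divisible group $\Q/\Z$ extends to $G/[G,G]$, and the extension has finite image. So $G$ embeds in $\Z/q\times G/F$ for some $q$.

Let $G/F$ act on $[0,1]$ as in Theorem \ref{farb}. The maps $(x,y)\mapsto(g(x),\,y/g'(x))$, extended by the identity outside $[0,1]\times\R$, form a faithful area preserving action of $G/F$ on the plane. Pass to the $q$-fold cyclic cover of the plane branched at a point outside this strip. Let $G/F$ act in the same way on each of the $q$ lifts of the strip, and let $\Z/q$ act by deck transformations. This is a faithful action of $\Z/q\times G/F$, and it preserves the lifted area. In polar coordinates at the branch point, the map $(r,\theta)\mapsto(\sqrt q\,r,\theta/q)$ is an area preserving homeomorphism from the cover to the plane.
\end{proof}

\begin{thebibliography}{99}

\bibitem{agrx} J. Alonso, N. Guelman, C. Rivas and J. Xavier, \emph{On some planar Baumslag-Solitar actions}, arXiv:1703.09102.

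\bibitem{ca} D. Calegari, \emph{Circular groups, planar groups, and the Euler class}, Geom. Topol. Monogr. 7 (2004), 431--491.

\bibitem{ch} M. Chaperon, \emph{Lois de conservation et g\'eom\'etrie symplectique}, C. R. Acad. Sci. Paris S\'er. I Math. 312 (1991), 345--348.

\bibitem{ck} A. Constantin and B. Kolev, \emph{The theorem of Ker\'ekj\'art\'o on periodic homeomorphisms of the disc and the sphere}, Enseign. Math. 40 (1994), 193--204.

\bibitem{ff} B. Farb and J. Franks, \emph{Groups of homeomorphisms of one-manifolds III: nilpotent subgroups}, Ergodic Theory Dynam. Systems 23 (2003), 1467--1484.

\bibitem{fh1} J. Franks and M. Handel, \emph{Area preserving group actions on surfaces}, Geom. Topol. 7 (2003), 757--771.

\bibitem{fh2} J. Franks and M. Handel, \emph{Distortion elements in group actions on surfaces}, Duke Math. J. 131 (2006), 441--468.

\bibitem{gk} \'S. Gal and J. K\k{e}dra, \emph{On distortion in groups of homeomorphisms}, J. Mod. Dyn. 5 (2011), 609--622.

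\bibitem{gu} Y. Guivarc'h, \emph{Croissance polynomiale et p\'eriodes des fonctions harmoniques}, Bull. Soc. Math. France 101 (1973), 333--379.

\bibitem{lr} F. Le Roux, \emph{Free planar actions of the Klein bottle group}, Geom. Topol. 15 (2011), 1545--1567.

\bibitem{pps} G. Paternain, L. Polterovich and K. F. Siburg, \emph{Boundary rigidity for Lagrangian submanifolds, non-removable intersections, and Aubry--Mather theory}, Mosc. Math. J. 3 (2003), 593--619.

\bibitem{pl} J. Plante, \emph{Foliations with measure preserving holonomy}, Ann. of Math. 102 (1975), 327--361.

\bibitem{po} L. Polterovich, \emph{Growth of maps, distortion in groups and symplectic geometry}, Invent. Math. 150 (2002), 655--686.

\bibitem{ra} M. S. Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.

\bibitem{si} J.-C. Sikorav, \emph{Probl\`emes d'intersections et de points fixes en g\'eom\'etrie hamiltonienne}, Comment. Math. Helv. 62 (1987), 62--73.

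\bibitem{vi} C. Viterbo, \emph{Symplectic topology as the geometry of generating functions}, Math. Ann. 292 (1992), 685--710.

\end{thebibliography}

\end{document}
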